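# Second and higher derivatives of solutions of state-dependent delay equations without the compatibility condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartung proved that solutions of equations with state-dependent delay are twice differentiable with respect to the data, provided the time lag is piecewise strictly monotone and the data satisfy a compatibility condition. He identified the removal of that condition as the key step towards higher derivatives. We show that compatibility can be replaced by transversality at the zeros of the lag. We also weaken the monotonicity assumption and the norm on the perturbations. In this generality, order two is the limit. For equations with point and distributed delays we obtain derivatives of every order. For every autonomous equation with $C^k$ coefficients and positive point delays $\tau_i(x(t))$, the solution is a $C^k$ function of the data on an open dense set.

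## 1. Known results and what is new

Consider
$$\dot x(t)=f(t,x_t,x(u(t)),\lambda),\qquad u(t)=t-\tau(t,x_t,\lambda),\qquad x_0=\varphi .\tag{1}$$
Here $x_t(\zeta)=x(t+\zeta)$ for $\zeta\in[-r,0]$, and $0\le\tau\le r$. The parameter $\lambda$ lies in a normed space $\Lambda$; it is the pair $(\theta,\xi)$ of [1]. We call $u$ the *lag*. Spaces of histories $[-r,0]\to\mathbb R^n$ are written $C$, $C^k$, $W^{k,\infty}$. Put
$$\gamma=(\varphi,\lambda),\qquad \Gamma=W^{1,\infty}\times\Lambda,\qquad \Gamma_2=W^{2,\infty}\times\Lambda,\qquad J(\gamma)=\dot x(0+)-\dot\varphi(0-).$$
The *compatibility condition* is $J=0$.

**Known results.** First derivatives with respect to the data are well understood [3, 4, 5]. Chen, Hu and Wu [2] obtained second derivatives in Sobolev norms for adaptive delays with uniformly increasing lag.

The best pointwise result I know for (1) is the main theorem of Hartung [1]. On the set of $\gamma\in\Gamma_2$ with piecewise strictly monotone lag, the maps $\gamma\mapsto x(t,\gamma)$ and $\gamma\mapsto x_t\in C$ are twice differentiable in the $\Gamma_2$ norm at the points where $J=0$. Under an extra assumption, (A2)(viii), the second derivative is continuous on those points.

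For a *constant* delay, Hale and Ladeira [6] studied higher derivatives with respect to the delay. For a semilinear equation with constant delay, Kunisch and Tröltzsch [7] obtained second derivatives in $L^2$ without compatibility and observed that they jump in time. For state-dependent delay, Jiang et al. [8] recently proved second-order bounds when the lag is uniformly increasing.

Krisztin and Walther [9] showed that on the $C^1$ solution manifold one cannot expect more than $C^1$ dependence. Higher smoothness is known for unstable manifolds and periodic boundary value problems; see the review in [10]. I know of no general theorem giving derivatives of order three or more for the initial value problem with state-dependent delay.

**New results.**

1. **Theorem A** contains Hartung's theorem and covers incompatible data. It replaces piecewise monotonicity by "$\dot u\ne0$ almost everywhere", allows perturbations that are merely Lipschitz, and drops assumptions (A2)(v) and (A2)(viii).
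2. **Section 5** shows that its conditions on the lag cannot be omitted. It also shows that third derivatives can fail to exist for (1), even when $f$ and $\tau$ are affine.
3. **Theorem B** gives derivatives of every order for point and distributed delays, including nested ones.
4. **Theorem C** gives $C^k$ dependence on an open dense set of data for autonomous equations with positive point delays. It assumes no compatibility, monotonicity or transversality.

## 2. Statements

Throughout, $K$ denotes a constant that may change from line to line. The derivative of a Lipschitz function means a Borel representative bounded by the Lipschitz constant.

### 2.1 Second order

The symbol $D$ denotes differentiation in all arguments except $t$. Fix $\alpha>0$, an open ball $P\subset\Gamma$, and bounded convex sets $M_1\subset C$, $M_2\subset\mathbb R^n$, $M_3\subset\Lambda$ inside the open domains of $f$ and $\tau$. We assume:

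**(H1)** For $\gamma\in P$, problem (1) has a unique solution on $[-r,\alpha]$, with $(x_t,x(u(t)),\lambda)\in M_1\times M_2\times M_3$. The map $\gamma\mapsto x$ is Lipschitz from $P$ to $W^{1,\infty}([-r,\alpha])$.

**(H2)** $D^2f$ and $D^2\tau$ exist and are continuous. On the sets above, $f,\tau,Df,D\tau$ are Lipschitz in all arguments, including $t\in[0,\alpha]$.

By the well-posedness theorem in [1, Section 3], these hold near every admissible parameter under assumptions (A1)(i)–(vi) and (A2)(i)–(iv), (vi), (vii) of that paper.

Fix $\gamma\in P\cap\Gamma_2$. We use the following conditions.

- **(N)** $\dot u\neq0$ almost everywhere on $[0,\alpha]$.
- **(C)** $J=0$. In this case put $E=\emptyset$.
- **(T)** Every zero $\sigma$ of $u$ lies in $(0,\alpha)$, and $\frac{u(s)-u(s')}{s-s'}\to\dot u(\sigma)\ne0$ as $s,s'\to\sigma$. In this case put $E=u^{-1}(0)$, a finite set.

If both (C) and (T) hold, either choice of $E$ may be used.

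Write $p(s)=(x_s,\lambda)$ and $v(s)=(x_s,x(u(s)),\lambda)$. Let $f',f''$ denote $Df,D^2f$ at $(s,v(s))$, and let $\tau',\tau''$ denote $D\tau,D^2\tau$ at $(s,p(s))$. Let $f_3$ be the partial derivative of $f$ in its argument $x(u(s))$. By Lemma 1 below,
$$\dot x=g+JH,\qquad H=\mathbf 1_{[0,\infty)},$$
with $g$ Lipschitz on $[-r,\alpha]$. We always use this representative of $\dot x$. Define
$$A[z,\mu]=-\tau'(z_s,\mu),\qquad V[z,\mu]=\big(z_s,\;z(u)+\dot x(u)A[z,\mu],\;\mu\big),\qquad Lz=f'V[z,0].$$
Linear functionals on $C$ act on bounded Borel functions through their Riesz measures, so $L$ also acts on functions with jumps.

For $h=(h^\varphi,h^\lambda)\in\Gamma$, let $z^h$ solve $\dot z=f'V[z,h^\lambda]$ with $z_0=h^\varphi$. Gronwall's inequality gives $\|z^h\|_{W^{1,\infty}}\le K|h|_\Gamma$. Put
$$A^h=A[z^h,h^\lambda],\qquad V^h=V[z^h,h^\lambda],\qquad Q^h=(z^h_s,h^\lambda).$$
For $h,y\in\Gamma$, let $w=w^{h,y}$ vanish on $[-r,0]$ and solve
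$$w(t)=\int_0^t(Lw+B)\,ds+\sum_{\sigma\in E,\ \sigma\le t}\frac{A^h(\sigma)A^y(\sigma)}{|\dot u(\sigma)|}\,f_3(\sigma)J,\tag{2}$$
where
$$B=f''\langle V^h,V^y\rangle+f_3\big[\dot z^h(u)A^y+\dot z^y(u)A^h+\dot g(u)A^hA^y-\dot x(u)\,\tau''\langle Q^h,Q^y\rangle\big].$$
Under (N), Lemma 3 below shows that $w^{h,y}$ is well defined, symmetric and bilinear, with $\sup|w^{h,y}|\le K|h|_\Gamma|y|_\Gamma$.

**Theorem A.** *Assume (H1) and (H2). Let $\gamma\in P\cap\Gamma_2$ satisfy (N), and either (C) or (T). For a compact set $I\subset[-r,\alpha]\setminus E$, define maps into $C(I,\mathbb R^n)$ by*
$$S(\tilde\gamma)=x(\cdot,\tilde\gamma)|_I,\qquad Zh=z^h|_I,\qquad W\langle h,y\rangle=w^{h,y}|_I.$$

*(a) The remainder*
$$R(h)=S(\gamma+h)-S(\gamma)-Zh-\tfrac12W\langle h,h\rangle$$
*has Lipschitz constant $o(\rho)$ on the ball $|h|_\Gamma\le\rho$. Hence $R(h)=o(|h|_\Gamma^2)$, and wherever $DS(\gamma+h)$ exists,*
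$$DS(\gamma+h)=Z+W\langle\cdot,h\rangle+o(|h|_\Gamma)$$
*in the operator norm on $\Gamma$.*

*(b) $DS$ exists at every point of $P\cap\Gamma_2$ that is compatible or whose lag has finitely many zeros. Under (T), this includes a full neighbourhood of $\gamma$ in $\Gamma_2$. So $S$ restricted to $\Gamma_2$ is then twice Fréchet differentiable at $\gamma$ in the ordinary sense.*

*(c) Let $\gamma_j\to\gamma$ in $\Gamma$ be a sequence bounded in $\Gamma_2$, with each $\gamma_j$ satisfying the hypotheses above. In case (C), assume also $J(\gamma_j)=0$. Then $W(\gamma_j)\to W(\gamma)$ in the norm of bilinear maps on $\Gamma\times\Gamma$.*

Hartung's piecewise strict monotonicity implies (N) and that the lag has finitely many zeros. Also $|h|_\Gamma\le|h|_{\Gamma_2}$, and under (C) the function $w^{h,y}$ has Lipschitz constant at most $K|h|_\Gamma|y|_\Gamma$. So case (C) with $I=[-r,\alpha]$ already contains his theorem, including its continuity statement.

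The arXiv version of [1] states the monotonicity condition on $[0,\min\{r,\alpha\}]$, but its proofs use it on $[0,\alpha]$. Example 5 shows that the latter reading is necessary.

### 2.2 All orders

Consider
$$\begin{aligned}\dot x(t)&=f(t,x(t),y_1(t),\dots,y_m(t),\lambda),\\ u_i(t)&=t-\tau_i(t,x(t),y_1(t),\dots,y_{i-1}(t),\lambda),\end{aligned}\tag{3}$$
where each $y_i$ has one of the two forms
$$y_i(t)=x(u_i(t)),\qquad y_i(t)=\int_{u_i(t)}^tN_i(t,s,x(s),\lambda)\,ds.$$
The coefficients $f,\tau_i,N_i$ are $C^k$ on open sets, with $k\ge1$ and $0<\tau_i\le r$. Here $\Lambda$ is a Banach space. This class includes the model equations of [1, Section 3] when they have smooth coefficients and positive delays.

Let $\mathcal D_T\subset C^k\times\Lambda$ be the set of data whose solution exists on $[0,T]$. We use the standard consequences of the method of steps and Gronwall's inequality. The set $\mathcal D_T$ is open, and solutions are unique and extend beyond $T$. They depend locally Lipschitz continuously on $\gamma$ in $W^{1,\infty}([-r,T])$.

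The set $\mathcal B(\gamma)$ of *breaking points* is the smallest subset of $[0,T]$ that contains $0$ and contains every $s\in[0,T]$ with some $u_i(s)\in\mathcal B(\gamma)$. Tracking these points is a classical idea [11], used for first derivatives in [5]. Call $\gamma\in\mathcal D_T$ *regular* if:

- **(R1)** $\mathcal B(\gamma)$ is finite and does not contain $T$;
- **(R2)** whenever $u_i(b)\in\mathcal B(\gamma)$, the derivative $\dot u_i(b)$ exists and is nonzero;
- **(R3)** $\#\mathcal B(\tilde\gamma)\le\#\mathcal B(\gamma)$ for all $\tilde\gamma$ near $\gamma$.

We show in Section 6 that (R3) follows from (R1) and (R2) if no two lags lie in $\mathcal B(\gamma)$ at the same time. In particular it is automatic for a single delay.

**Theorem B.** *Let $\gamma\in\mathcal D_T$ be regular and let $0<t\le T$.*

*(a) If $t\notin\mathcal B(\gamma)$ or $t>(k-1)r$, then $x$ is jointly $C^k$ in time and data near $(t,\gamma)$.*

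*(b) If $t>kr$, the map from data to $x_t\in C$ is $C^k$ near $\gamma$.*

*(c) If $t>2kr$ and the coefficients are $C^{2k}$, the map from data to $x_t\in C^k$ is $C^k$ near $\gamma$.*

**Theorem C.** *Consider any equation*
$$\dot x(t)=f\big(x(t),\,x(t-\tau_1(x(t),\lambda)),\dots,x(t-\tau_m(x(t),\lambda)),\,\lambda\big)\tag{4}$$
*with $C^k$ coefficients and $0<\tau_i\le r$. For every $t>0$ there is an open dense subset of $\mathcal D_t$ on which $\gamma\mapsto x(t,\gamma)$ is $C^k$ and conclusions (b) and (c) of Theorem B hold.*

One may take $\Lambda=\{0\}$, so Theorem C applies to each fixed equation.

## 3. Three lemmas

**Lemma 1.** *The functions $u$, $v$ and $\dot x|_{[0,\alpha]}$ are Lipschitz, uniformly for $\gamma\in P$. The map $\gamma\mapsto u$ is Lipschitz from $P$ to $W^{1,\infty}([0,\alpha])$.*

*Proof.* By (H1), $s\mapsto x_s\in C$ is uniformly Lipschitz. By (H2), so are $u$, then $v$, and then $\dot x=f(s,v)$. For two parameters $\gamma^0,\gamma^1$,
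$$u^1-u^0=-\Big[\int_0^1D\tau\big(s,(1-\nu)p^0+\nu p^1\big)\,d\nu\Big](p^1-p^0).$$
The first factor is uniformly bounded and Lipschitz in $s$. The second has supremum and Lipschitz constant at most $K|\gamma^1-\gamma^0|_\Gamma$. ∎

We use two classical facts about Lipschitz functions $G$ and $u$ [12]. First, $\dot u=0$ almost everywhere on the preimage of any null set. Second, $\frac{d}{ds}G(u)=\dot G(u)\dot u$ almost everywhere. In particular, under (N), preimages of null sets are null.

The next lemma replaces the $L^1$ composition lemmas of [13] and [1] by a weak convergence statement. It is a version of the known convergence in variation of image measures, due to Davydov.

**Lemma 2.** *Let $u_j\to u$ in $W^{1,\infty}([0,\alpha])$, with values in $[-r,\alpha]$, and let $u$ satisfy (N). Let $G_j,\tilde G_j$ be bounded in $W^{1,\infty}([-r,\alpha])$, and let the matrix functions $c_j,\tilde c_j$ be bounded in $W^{1,\infty}([0,\alpha])$. If $G_j-\tilde G_j\to0$ and $c_j-\tilde c_j\to0$ uniformly, then*
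$$\int_0^t\big[c_j\dot G_j(u_j)-\tilde c_j\dot{\tilde G}_j(u)\big]\,ds\to0\quad\text{uniformly in }t.$$

*Proof.* Put $\Delta_j=\dot G_j(u_j)-\dot{\tilde G}_j(u)$, a bounded sequence in $L^\infty$. The functions $G_j\circ u_j-\tilde G_j\circ u$ are uniformly Lipschitz and tend uniformly to zero. So their derivatives
$$\Delta_j\dot u+\dot G_j(u_j)(\dot u_j-\dot u)$$
tend to zero weak-star. Hence $\int\Delta_j\dot u\,\psi\to0$ for all $\psi\in L^1$. By (N) the functions $\dot u\psi$ are dense in $L^1$, so $\Delta_j\to0$ weak-star.

By Arzelà–Ascoli, $(c_j)$ is precompact in the supremum norm. Thus $c_j\Delta_j\to0$ weak-star, and its primitives, being uniformly Lipschitz, tend uniformly to zero. The remaining term $(c_j-\tilde c_j)\dot{\tilde G}_j(u)$ tends uniformly to zero. ∎

**Lemma 3.** *Let $E\subset(0,\alpha)$ be finite. Let $\mathcal R$ be the space of functions on $[-r,\alpha]$ that vanish on $[-r,0]$ and are a continuous function plus a right-continuous step function with jumps in $E$. For $\psi\in\mathcal R$, the equation*
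$$w(t)=\psi(t)+\int_0^tLw\,ds$$
*has a unique solution in $\mathcal R$, and $\sup|w|\le K\sup|\psi|$. If (N) holds and a bounded sequence $\psi_j$ tends to zero pointwise off $E$, then $w_j-\psi_j\to0$ uniformly.*

*Proof.* We have $|Lw(s)|\le K\sup_{[-r,s]}|w|$. The function $L\psi$ is measurable, since $\psi$ is a bounded pointwise limit of continuous functions. The difference $\omega=w-\psi$ must solve $\dot\omega=L\omega+L\psi$ with $\omega_0=0$. Picard iteration and Gronwall's inequality give a unique solution, with
$$\sup|\omega|\le K\int_0^\alpha|L\psi|\,ds.$$

It remains to show that $L\psi_j\to0$ almost everywhere. By (N), $u(s)\notin E$ for almost every $s$, and then $\psi_j(u(s))\to0$. The other terms of $L\psi_j$ are bounded multiples of integrals $\int\psi_j(s+\zeta)\,d\mu_s(\zeta)$. By (H2), $s\mapsto\mu_s$ is continuous in total variation.

Let $\mathcal A$ be the countable set of atoms of the measures $\mu_s$ with $s$ rational. By continuity, the atoms of every $\mu_s$ lie in $\mathcal A$. So for $s$ outside the countable set $E-\mathcal A$, the measure $\mu_s$ has no atom in $E-s$. For such $s$ the integral tends to zero by dominated convergence. ∎

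## 4. Proof of Theorem A

We prove one limit statement that yields both differentiability and continuity. The sequence index is suppressed.

Take a sequence $\bar\gamma\to\gamma$ in $\Gamma$ that is bounded in $\Gamma_2$. In case (C), require $J(\bar\gamma)=0$. Bars mark objects belonging to $\bar\gamma$. Take sequences $h_0\ne h_1$ tending to $0$ in $\Gamma$, and put
$$\epsilon=|h_0|_\Gamma+|h_1|_\Gamma,\quad \delta=|h_1-h_0|_\Gamma,\quad h=\frac{h_1-h_0}\delta,\quad y^\nu=\frac{(1-\nu)h_0+\nu h_1}\epsilon,\quad y=y^{1/2}.$$

For $i=0,1$, let $x^i,u^i,p^i,v^i$ belong to $\bar\gamma+h_i$. A superscript $\nu\in[0,1]$ denotes affine interpolation; for example, $x^\nu=(1-\nu)x^0+\nu x^1$. Write $\mathbb M=\int_0^1d\nu$. Define
$$d=\frac{x^1-x^0}\delta,\quad a=\frac{u^1-u^0}\delta,\quad e=\frac{x^1(u^1)-x^0(u^0)}\delta,\quad \eta^\nu=\frac{x^\nu-\bar x}\epsilon,\quad b^\nu=\frac{u^\nu-\bar u}\epsilon.$$
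Finally, put $q=(d-\bar z^h)/\epsilon$. This function vanishes on $[-r,0]$.

**Claim.** $q-w^{h,y}\to0$ uniformly on $I$.

By (H1) and Lemma 1, the functions $d,a,\eta^\nu,b^\nu,\bar g$ are bounded in $W^{1,\infty}$, and $e$ is bounded. Also $\bar g\to g$ uniformly and $\bar J\to J$. Choose $\dot\eta^\nu$ affine in $\nu$, and use the representative $\dot x^\nu=\bar g+\bar JH+\epsilon\dot\eta^\nu$.

For functions of $s$, the symbol $o(1)$ means uniformly bounded and tending to zero at each $s\notin E$, uniformly in $\nu$. In this notation, $\dot x^\nu(u^\nu)$ and $\dot{\bar x}(\bar u)$ both equal $\dot x(u)+o(1)$.

**Step 1: first order.** Differentiating $\tau(s,p^\nu)$, $x^\nu(u^\nu)$ and $f(s,v^\nu)$ in $\nu$ and integrating gives the exact identities
$$\begin{aligned}a&=-\mathbb M[D\tau(s,p^\nu)](d_s,h^\lambda),\\ e&=\mathbb M[d(u^\nu)+\dot x^\nu(u^\nu)\,a],\\ \dot d&=\mathbb M[Df(s,v^\nu)](d_s,e,h^\lambda).\end{aligned}\tag{5}$$
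The choice of representatives is harmless here: for fixed $s$, either $a(s)=0$ or $u^\nu(s)$ is a nonconstant affine function of $\nu$.

Since $d$ is uniformly Lipschitz, (5) gives $\dot d=f'V[d,h^\lambda]+o(1)$. The function $\bar z^h$ satisfies the same relation. Both have history $h^\varphi$. By Gronwall's inequality and dominated convergence, $d-z^h\to0$ and $\bar z^h-z^h\to0$ uniformly.

The same argument applies to the pairs $\bar\gamma,\ \bar\gamma+h_i$. Using (5) again, we obtain
$$\begin{gathered}d-z^h,\quad a-A^h,\quad \eta^\nu-z^{y^\nu},\quad b^\nu-A^{y^\nu}\ \longrightarrow0\quad\text{uniformly},\\ (d_s,e,h^\lambda)=V^h+o(1),\qquad (v^\nu-\bar v)/\epsilon=V^{y^\nu}+o(1).\end{gathered}\tag{6}$$

This step used only that $J=\bar J=0$ or that $u$ has finitely many zeros. Taking $\bar\gamma=\gamma$ and $h_0=0$ therefore proves the first sentence of (b).

Under (T), Lemma 1 shows that the lags of all nearby parameters are strictly monotone near $E$ and nonzero elsewhere. The rest of (b) will thus follow from (a).

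**Step 2: the equation for $q$.** Put
$$F=\frac1\epsilon\,\mathbb M[Df(s,v^\nu)-Df(s,\bar v)](d_s,e,h^\lambda),\qquad \Theta=\frac1\epsilon\,\mathbb M[D\tau(s,p^\nu)-D\tau(s,\bar p)](d_s,h^\lambda),$$
$$R_1=\mathbb M\frac{d(u^\nu)-d(\bar u)}\epsilon,\qquad R_2=a\,\mathbb M\,\dot\eta^\nu(u^\nu),\qquad R_3=a\,\mathbb M\frac{\bar g(u^\nu)-\bar g(\bar u)}\epsilon,$$
$$\chi^\nu=\frac{H(u^\nu)-H(\bar u)}\epsilon .$$
The functions $F,\Theta,R_1,R_2,R_3$ are uniformly bounded.

Let $\bar e=\bar z^h(\bar u)+\dot{\bar x}(\bar u)\bar A^h$. The first two lines of (5) give
$$\frac{a-\bar A^h}\epsilon=-\bar\tau'(q_s,0)-\Theta,$$
$$\frac{e-\bar e}\epsilon=q(\bar u)+\dot{\bar x}(\bar u)\frac{a-\bar A^h}\epsilon+R_1+R_2+R_3+a\bar J\,\mathbb M\chi^\nu.$$
The third line gives $\dot q=\bar f'\big(q_s,(e-\bar e)/\epsilon,0\big)+F$. With $c=a\bar f_3\bar J$, we get
$$\dot q=\bar Lq+\tilde B+c\,\mathbb M\chi^\nu,\qquad \tilde B=F+\bar f_3\big[R_1+R_2+R_3-\dot{\bar x}(\bar u)\Theta\big].\tag{7}$$

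**Step 3: the bounded terms.** By (6) and continuity of the second derivatives,
$$F=f''\langle V^h,V^y\rangle+o(1),\qquad \Theta=\tau''\langle Q^h,Q^y\rangle+o(1).$$
Next, write
$$R_1=\mathbb M\int_0^1b^\nu\,\dot d(\bar u+\mu\epsilon b^\nu)\,d\mu,\qquad R_3=\mathbb M\int_0^1ab^\nu\,\dot{\bar g}(\bar u+\mu\epsilon b^\nu)\,d\mu.$$
For fixed $\mu$ and $\nu$, Lemma 1 gives $\bar u+\mu\epsilon b^\nu\to u$ in $W^{1,\infty}$.

Apply Lemma 2 to the integrands of $\bar f_3R_1$, $\bar f_3R_2$ and $\bar f_3R_3$. The pairs $(G,\tilde G)$ are $(d,z^h)$, $(\eta^\nu,z^{y^\nu})$ and $(\bar g,g)$, respectively. The coefficients are uniformly Lipschitz, and (6) lets us replace $a,b^\nu$ in them by $A^h,A^{y^\nu}$. Integrate in $\mu$ and $\nu$ by dominated convergence, using $\mathbb My^\nu=y$. This gives
$$\int_0^t(\tilde B-B)\,ds\to0\quad\text{uniformly in }t.\tag{8}$$

**Step 4: the jumps.** In case (C) we have $c=0$. Suppose (T) holds. Outside any fixed neighbourhood of $E$, eventually $\chi^\nu=0$.

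Fix $\sigma\in E$. Since $\bar u,u^\nu\to u$ in $W^{1,\infty}$, these functions are eventually strictly monotone, in the same direction, on a small fixed interval around $\sigma$. Their zeros $\bar\sigma,\sigma^\nu$ there tend to $\sigma$, and
$$\epsilon b^\nu(\bar\sigma)=u^\nu(\bar\sigma)-u^\nu(\sigma^\nu)=(\bar\sigma-\sigma^\nu)\big(\dot u(\sigma)+o(1)\big).$$
On this interval, $\chi^\nu$ equals $\epsilon^{-1}\operatorname{sign}b^\nu(\bar\sigma)$ between the two zeros and vanishes elsewhere. Since $c$ is uniformly Lipschitz, integration over the interval gives, uniformly in $\nu$,
$$\int|\chi^\nu|\le K,\qquad \int c\,\chi^\nu=\frac{c(\sigma)b^\nu(\sigma)}{|\dot u(\sigma)|}+o(1).$$
By (6), the difference between $\int_0^tc\,\mathbb M\chi^\nu ds$ and the sum in (2) is bounded. It tends to zero uniformly on compact sets disjoint from $E$.

**Step 5: proof of the Claim.** By (7), Step 4 and Gronwall's inequality, $q$ is uniformly bounded. Hence $|\dot q|\le K$ outside a set that shrinks to $E$. So $q(\bar u(s))-q(u(s))\to0$ whenever $u(s)\notin E$, which holds for almost every $s$ by (N). Therefore $(\bar L-L)q\to0$ boundedly almost everywhere.

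Combining this with (2), (7), (8) and Step 4 gives
$$q-w^{h,y}=\psi+\int_0^{\,\cdot}L(q-w^{h,y})\,ds.$$
Here $\psi\in\mathcal R$ is bounded and tends to zero uniformly on compact sets disjoint from $E$. Lemma 3 proves the Claim.

**Proof of (a).** Take $\bar\gamma=\gamma$. By symmetry of $W$,
$$R(h_1)-R(h_0)=\delta\epsilon\,(q-w^{h,y})|_I=o(\delta\epsilon).$$
The sequences $h_0,h_1$ were arbitrary, so (a) follows.

**Proof of (c).** Take $\bar\gamma=\gamma_j$, any sequence of unit vectors $h$, and $h_0=0$, $h_1=\epsilon h$. For large $j$, the exceptional set of $\gamma_j$ misses $I$. By (a) at $\gamma_j$, we can choose $\epsilon=\epsilon_j\to0$ so small that $q-\frac12W(\gamma_j)\langle h,h\rangle\to0$ uniformly on $I$. The Claim gives $q-\frac12W(\gamma)\langle h,h\rangle\to0$ there. Subtraction and polarization prove (c). ∎

## 5. Sharpness

For incompatible data, a tangential zero of the lag destroys the second derivative, unless the numerator of the jump in (2) vanishes.

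**Proposition 4.** *Let $\gamma\in P\cap\Gamma_2$, and suppose $u$ has finitely many zeros, all in $(0,\alpha)$. Suppose the last zero $\sigma$ has $\dot u(\sigma)=0$ and the others are as in (T). If $A^h(\sigma)f_3(\sigma)J\ne0$, then for all $t>\sigma$ close to $\sigma$,*
$$x(t,\gamma+\epsilon h)-x(t,\gamma)-\epsilon z^h(t)\ne O(\epsilon^2)\qquad(\epsilon\to0).$$

*Proof.* Normalize $|h|_\Gamma=1$. Replacing $h$ by $-h$ if necessary, assume that the sign of $A^h(\sigma)$ is opposite to that of $u$ on $(\sigma,\alpha]$. Steps 1 and 2 apply with $\bar\gamma=\gamma$, $h_0=0$, $h_1=\epsilon h$ and $\epsilon\downarrow0$. Here $u^\nu=u+\epsilon\nu a$, and the displayed quantity is $\epsilon^2q(t)$.

Let $\chi$ be the part of $\mathbb M\chi^\nu$ near $\sigma$. It has constant sign, and its support shrinks to $\sigma$. For small $\epsilon$, we have $|\chi(s)|\ge1/(2\epsilon)$ whenever $s>\sigma$ and $|u(s)|<\epsilon|A^h(\sigma)|/4$. Since $u(s)=o(s-\sigma)$, it follows that $m_\epsilon=\int|\chi|\to\infty$.

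The earlier zeros contribute bounded mass, by Step 4. So (7) and Gronwall's inequality give $|q|\le K$ to the left of the support of $\chi$, and $|q|\le Km_\epsilon$ everywhere. Integrating (7),
$$|q(t)|\ge m_\epsilon\big(|A^h(\sigma)f_3(\sigma)J|-K(t-\sigma)-o(1)\big)-K.$$
This tends to infinity when $t-\sigma$ is small. ∎

**Example 5: condition (N) cannot be omitted.** Take $r=2$, $\alpha=7/2$, and
$$\dot X(t)=|t-2|,\qquad \dot Y(t)=X(\min\{t-1,2\}+\xi),$$
with a smooth history that is compatible at $\xi=0$. Both (C) and (T) hold there, and $\dot u=1$ on $[0,3)$. But
$$Y(7/2)=Y(0)+\int_{\xi-1}^{\xi+2}X(s)\,ds+\tfrac12X(2+\xi).$$
The integral is $C^2$ in $\xi$, while the last term is not twice differentiable at $\xi=0$.

**Example 6: order two is the limit for equation (1).** Take $r=2$ and $\alpha=1$. Let $(s_j)$ be dense in $(0,1)$, and put
$$\kappa(s)=c_0\sum_j2^{-j}|s-s_j|^{-1/2},$$
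with $c_0>0$ chosen so that $\int_0^2\kappa\le1/8$. Consider
$$\dot X=\theta,\qquad \dot Y(t)=X\Big(t-\xi+\int_0^2\kappa(s)X(t-s)\,ds\Big),$$
with zero history, $0\le\theta\le1$ and $1/2<\xi<1$. Both $f$ and $\tau$ are autonomous, continuous and affine.

We have $X(t)=\theta t_+$ and $u=U-\xi$, where $U(0)=0$ and $\dot U(t)=1+\theta\int_0^t\kappa$. So $u$ is $C^1$ with $\dot u\ge1$, and (N) and (T) hold. Direct computation gives
$$Y(1)=\theta\int_0^1(U(s)-\xi)_+\,ds,\qquad \partial_\xi^2Y(1)=\frac{\theta}{\dot U(U^{-1}(\xi))},$$
in agreement with (2).

For $\theta>0$, the function $\dot U$ has infinite derivative at every $s_j$. So $\partial_\xi^3Y(1)$ fails to exist on a dense set of $\xi$. These parameters also accumulate at the compatible ones, where $\theta=0$. Some structural restriction, such as (3), is therefore needed for higher smoothness.

**Example 7: condition (R3) cannot be omitted.** Take $\dot X=1$ and $\dot Y(t)=X(t-\lambda_1)X(t-\lambda_2)$ with zero history. For $t>\max\lambda_i$, the value $Y(t)$ is a polynomial in $(t,\lambda_1,\lambda_2)$ plus $|\lambda_1-\lambda_2|^3/12$. This is not $C^3$ where $\lambda_1=\lambda_2$.

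## 6. Proof of Theorem B

**Step 1: breaking points persist.** For each $b\in\mathcal B(\gamma)$, in increasing order, we construct $b(\tilde\gamma)\in\mathcal B(\tilde\gamma)$ tending to $b$ as $\tilde\gamma\to\gamma$. The point $0$ stays fixed.

If $b>0$, then $u_i(b)=c\in\mathcal B(\gamma)$ for some $i$, and $c<b$. By (R2), $u_i-c$ changes sign at $b$. So $u_i(\cdot,\tilde\gamma)-c(\tilde\gamma)$ has a zero $b(\tilde\gamma)$ tending to $b$. By (R3), the points so constructed exhaust $\mathcal B(\tilde\gamma)$.

We can now justify the remark after (R3). Suppose only one lag $u_i$ lies in $\mathcal B(\gamma)$ at each such $b$. Then all other lags are nonzero at $b$. So $\dot u_i$ is jointly continuous near $(b,\gamma)$, and $u_i(\cdot,\tilde\gamma)$ is injective near $b$.

If $u_l(s,\tilde\gamma)=c(\tilde\gamma)$ with $\tilde\gamma$ near $\gamma$, then by compactness $s$ is near a point $b$ with $u_l(b)=c$. Injectivity gives $s=b(\tilde\gamma)$. Thus the constructed set has the closure property defining $\mathcal B(\tilde\gamma)$, and (R3) holds.

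**Step 2: smooth pieces.** List the breaking points as $0=b_0<\dots<b_N$, and put $b_{-1}=-r$ and $b_{N+1}=T$. We show by induction on $j=-1,\dots,N$ that:

- $b_{j+1}(\cdot)$ is $C^k$ near $\gamma$;
- there is a $C^k$ function $X_j$, defined near $[b_j,b_{j+1}]\times\{\gamma\}$, with $x(t,\tilde\gamma)=X_j(t,\tilde\gamma)$ for $b_j(\tilde\gamma)\le t\le b_{j+1}(\tilde\gamma)$.

For $j=-1$, extend histories beyond $[-r,0]$ by their Taylor polynomials of degree $k$, and let $X_{-1}$ be evaluation. The map $(t,\varphi)\mapsto\varphi(t)$ is $C^k$ on $\mathbb R\times C^k$. Indeed, its partial derivative in $t$ is $C^{k-1}$ by induction on $k$. Its partial derivative in $\varphi$ is the operator of evaluation at $t$, which is $C^{k-1}$ in $t$ by Taylor's formula.

Let $j\ge0$. On the open interval $(b_j(\tilde\gamma),b_{j+1}(\tilde\gamma))$, each lag $u_i$ avoids $\mathcal B(\tilde\gamma)$. So it maps the closed interval into a single interval $[b_l(\tilde\gamma),b_{l+1}(\tilde\gamma)]$. We have $l<j$, because $u_i(b_j)<b_j$. Evaluating at a fixed interior time shows that $l$ is independent of $\tilde\gamma$ near $\gamma$.

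On this interval, a point term $y_i$ therefore equals $X_l(u_i,\tilde\gamma)$. For a distributed term, split the integral at the breaking points. The part before $b_j(\tilde\gamma)$ involves only $X_l,\dots,X_{j-1}$, and is a $C^k$ function of $(t,u_i,\tilde\gamma)$.

Make these substitutions successively for $i=1,\dots,m$. Then $x$ solves, on this interval, a problem
$$\dot X(t)=\Phi\Big(t,X(t),\int_{b}^t\mathbf N(t,s,X(s),\tilde\lambda)\,ds,\ \tilde\gamma\Big),\qquad X(b)=X_{j-1}(b,\tilde\gamma),\tag{9}$$
where $b=b_j(\tilde\gamma)$ and $\mathbf N$ collects the kernels. The function $\Phi$ is $C^k$ near the reference trajectory.

We use Robbin's rescaling [14]. For fixed $(t,\tilde\gamma)$, put $\zeta(\rho)=X(b+\rho(t-b))$ for $0\le\rho\le1$. The integrated form of (9) becomes $\zeta=\Psi(\zeta,t,\tilde\gamma)$ in $C([0,1],\mathbb R^n)$. The map $\Psi$ is $C^k$, being composed of integrations and superposition operators of $C^k$ functions. Moreover,
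$$|(D_\zeta\Psi\,\omega)(\rho)|\le K\int_0^\rho\max_{[0,\rho']}|\omega|\,d\rho',$$
so $\mathrm{id}-D_\zeta\Psi$ is invertible by its Neumann series.

Apply the implicit function theorem at $(t,\gamma)$ for each $t\in[b_j,b_{j+1}]$. By uniqueness for (9), the functions $X_j(t,\tilde\gamma)=\zeta(1)$ fit together to give the required $C^k$ function.

If $j<N$, Step 1 shows that $b_{j+1}(\tilde\gamma)$ solves $\hat u_i(t,\tilde\gamma)=b_{l'}(\tilde\gamma)$ for some $i$ and some $l'\le j$. Here $\hat u_i$ is the $C^k$ function obtained by inserting $X_j$ and the substitutions above into the formula for $u_i$. At the reference point, $\partial_t\hat u_i=\dot u_i(b_{j+1})\ne0$. The implicit function theorem shows that $b_{j+1}(\cdot)$ is $C^k$. This completes the induction and proves (a) for $t\notin\mathcal B(\gamma)$.

**Step 3: late times.** By induction from (3), every solution is $C^l$ in time for $t>(l-1)r$, where $1\le l\le k$. So if $b_j>(k-1)r$, then
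$$\partial_t^l(X_j-X_{j-1})=0\quad\text{on }t=b_j(\tilde\gamma),\qquad 0\le l\le k.$$
In the $C^k$ coordinates $(t-b_j(\tilde\gamma),\tilde\gamma)$, all derivatives of $X_j-X_{j-1}$ of order at most $k$ therefore vanish on this hypersurface. The two pieces join to form a $C^k$ function. This finishes (a), and (b) follows by compactness of $[t-r,t]$.

For (c), let $1\le l\le k$ and differentiate (3) $l-1$ times in $t$. This expresses $\partial_t^lx(t)$, through $C^k$ functions and integrals, in terms of lower time derivatives at times in $[t-r,t]$. By induction, $\partial_t^lx$ is jointly $C^k$ for $t>(k-1+l)r$. If $t>2kr$, this holds on all of $[t-r,t]$ for every $l\le k$, which proves (c). ∎

## 7. Proof of Theorem C

For equation (4), each lag is $C^1$ for $t\ge0$, with derivative jointly continuous in $(t,\gamma)$. Extend it by $u_i(t)=u_i(0)<0$ for $t<0$. For a word $\mathbf i=(i_1,\dots,i_l)$, put
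$$U_{\mathbf i}=u_{i_l}\circ\dots\circ u_{i_1}.$$
The positive breaking points are exactly the zeros of these functions in $[0,T]$. At such a zero, the starting point and all intermediate values are positive. So $\dot U_{\mathbf i}$ exists and is jointly continuous nearby. Locally in $\gamma$ the delays are bounded below by a positive constant, so only finitely many words have zeros.

**Lemma 8.** *The data for which all zeros of all $U_{\mathbf i}$ in $[0,T]$ are simple are dense in $\mathcal D_T$.*

*Proof.* The idea is to perturb the history so that the solution is almost translated in time, while the initial time stays fixed.

Fix $\gamma=(\varphi,\lambda)\in\mathcal D_T$. Work in a small neighbourhood where solutions exist on a common interval beyond $T$ and have a common Lipschitz constant. Let $\kappa>0$ be small. The constants $K$ below do not depend on $\kappa$.

Choose $\beta\in(0,r)$ so small that, for every $i$,
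$$\operatorname{meas}\{s\in[0,T]:-3\beta<u_i(s)<0\}\le\kappa.$$
This is possible because these sets decrease to the empty set as $\beta\downarrow0$. Choose a smooth function $h$ on $[-r,0]$ with
$$|h|\le K,\qquad h(0)=\dot x(0+),\qquad |h-\dot\varphi|\le\kappa\ \text{ on }[-r,-\beta].$$
For $0\le\epsilon\le\epsilon_0$, let $x^\epsilon,u_i^\epsilon,U^\epsilon_{\mathbf i}$ belong to the data $(\varphi-\epsilon h,\lambda)$. Here $\epsilon_0\le\min\{\kappa,\beta\}$ is taken sufficiently small.

*A translation estimate.* For $0\le\epsilon<\epsilon+\delta\le\epsilon_0$, put
$$\omega(t)=x^{\epsilon+\delta}(t+\delta)-x^\epsilon(t).$$
On $[-r,0]$ we have
$$\omega(t)=\int_t^{t+\delta}\dot x^{\epsilon+\delta}(s)\,ds-\delta h(t).$$
Hence $|\omega|\le K\delta$ on $[-r,0]$. If $\epsilon_0$ is small, then also $|\omega|\le2\kappa\delta$ on $[-r,-\beta]\cup\{0\}$.

Since (4) is autonomous, for $t\in[0,T]$ we have
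$$|u_i^{\epsilon+\delta}(t+\delta)-u_i^\epsilon(t)-\delta|\le K|\omega(t)|.$$
As $x^{\epsilon+\delta}$ is Lipschitz, this implies
$$|\dot\omega(t)|\le K\Big(|\omega(t)|+\sum_i|\omega(u_i^\epsilon(t))|\Big).$$
Put $\mu(\epsilon)=\sum_i\operatorname{meas}\{s\in[0,T]:-\beta<u_i^\epsilon(s)<0\}$. Gronwall's inequality now gives
$$|u_i^{\epsilon+\delta}(t+\delta)-u_i^\epsilon(t)-\delta|\le K\delta\,(\kappa+\mu(\epsilon)),\qquad 0\le t\le T.\tag{10}$$

We have $\mu(0)\le m\kappa$. For small $\kappa$, applying (10) to the pair of parameters $0,\epsilon$ gives
$$u_i(t)\le u_i^\epsilon(t+\epsilon)\le u_i(t)+2\epsilon.$$
So if $s\ge\epsilon$ and $u_i^\epsilon(s)\in(-\beta,0)$, then $u_i(s-\epsilon)\in(-3\beta,0)$. Therefore $\mu(\epsilon)\le m(\kappa+\epsilon)\le2m\kappa$. The right side of (10) is thus at most $K\kappa\delta$ for all $\epsilon$.

Apply this estimate successively along a word, using the Lipschitz bound on the lags. If $s\in[0,T]$ and $U^\epsilon_{\mathbf i}(s)=0$, we get $|U_{\mathbf i}^{\epsilon+\delta}(s+\delta)-\delta|\le K\kappa\delta$. For $\kappa$ small enough,
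$$U^\epsilon_{\mathbf i}(s)=0\quad\Longrightarrow\quad U^{\epsilon+\delta}_{\mathbf i}(s+\delta)\ge\delta/2.\tag{11}$$

*A Sard argument.* Fix a word, and let
$$\Sigma=\{(s,\epsilon)\in[0,T]\times[0,\epsilon_0]:\ U_{\mathbf i}^\epsilon(s)=\dot U_{\mathbf i}^\epsilon(s)=0\}.$$
This set is compact. Take two points $(s,\epsilon)$ and $(s',\epsilon+\delta)$ of $\Sigma$, with $\delta\ge0$. By (11) and uniform continuity of $\dot U_{\mathbf i}$ near $\Sigma$,
$$\delta/2\le U_{\mathbf i}^{\epsilon+\delta}(s+\delta)-U_{\mathbf i}^{\epsilon+\delta}(s')=o(|s-s'|+\delta),$$
uniformly as the distance between the two points tends to zero. Hence $\delta=o(|s-s'|)$.

Split $\Sigma$ into finitely many pieces so small that $\delta\le|s-s'|$ within each piece. Cut $[0,T]$ into $\ell$ equal intervals. The part of a piece over one such interval projects to a set of diameter $o(1/\ell)$ on the $\epsilon$-axis. Letting $\ell\to\infty$ shows that the projection of $\Sigma$ has measure zero.

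There are finitely many words. So for almost every $\epsilon\in[0,\epsilon_0]$, all zeros are simple. ∎

**Proof of Theorem C.** The set of data near which the conclusions hold is open. We show that it meets every nonempty open set $\mathcal V\subset\mathcal D_t$.

After shrinking $\mathcal V$, we have $\mathcal V\subset\mathcal D_T$ for some $T>t$. By Lemma 8, choose a point of $\mathcal V$ at which all zeros are simple, and hence finite in number. Decrease $T$ slightly so that it is not a zero. On a neighbourhood of this point in $\mathcal V$, the zeros in $[0,T]$ remain simple and are given by finitely many continuous functions of the data.

Add the constant function $t$ to this finite family. Choose $\gamma$ in the neighbourhood at which the family takes the largest number of distinct values. Near $\gamma$, distinct values stay distinct. By maximality, equal values then stay equal.

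Thus (R1) and (R3) hold at $\gamma$. If $u_i(b)\in\mathcal B(\gamma)$, then $b$ is a simple zero of a word beginning with $i$. The chain rule gives $\dot u_i(b)\ne0$, which is (R2). So $\gamma$ is regular, and Theorem B(b) and (c) apply.

Finally, either $t\notin\mathcal B(\gamma)$, or $t=b_j(\tilde\gamma)$ for some $j$ and all $\tilde\gamma$ near $\gamma$. In the first case Theorem B(a) applies. In the second case $x(t,\tilde\gamma)=X_j(t,\tilde\gamma)$, with $X_j$ the $C^k$ function from Section 6. In both cases $x(t,\cdot)$ is $C^k$ near $\gamma$. ∎
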